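\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Chaos almost everywhere for two repelling particles in a one-dimensional billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study two particles that repel each other between hard walls, with a force that is cut off at a screening distance. We prove that almost every orbit has a positive Lyapunov exponent, so that there are no islands of stability. For the linear (one-dimensional Coulomb) potential this holds for all masses, all cutoffs shorter than the box and all energies below contact. For the cut-off Yukawa and Coulomb potentials it holds for all masses when the energy is small compared with the potential at the cutoff. In the latter regime we determine the Kolmogorov--Sinai entropy up to a factor of two, and asymptotically for equal masses.
\end{abstract}

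\maketitle

Two hard point masses between two walls form a triangular billiard, whose entropy is zero \cite{BKM}. A soft interaction changes the picture. Meza-Montes and Ulloa \cite{MU} integrated the motion of two equal masses with a Yukawa repulsion. They found a chaotic sea with islands, and the sea grew as the range became shorter. Beims, Manchein and Rost \cite{BMR} treated unequal masses, computed the tangent map of a bounce, and traced the instability to bounces that occur while the particles interact. In both works the evidence for a positive exponent on a set of positive measure is numerical.

Rigorous results concern other settings. Hyperbolicity is known for certain rotationally symmetric soft scatterers in two or more dimensions \cite{soft}, while smooth repulsions are known to produce islands \cite{Donnay,RKT}. Closest to our work is that of Wojtkowski \cite{W90}, who treated hard particles on a line in a potential that is linear on the whole configuration space. To our knowledge, no continuous pair potential has been shown to give positive metric entropy for two particles on a segment. In this article we prove that, for a sharply screened repulsion, the chaotic set has \emph{full} measure. We first construct the tangent map for a general potential of finite range. We then apply it to the linear and Yukawa potentials, and compute the entropy.

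\emph{The hyperbilliard.}~Two particles of masses $m_1,m_2$ move in a box of length $L$. Let $x_1$ be the distance of the left particle from the left wall, and $x_2$ that of the right particle from the right wall. With $s=x_1+x_2$ their separation is $r=L-s$, and
\begin{equation}
H=\frac{p_1^2}{2m_1}+\frac{p_2^2}{2m_2}+V(L-s),
\end{equation}
with elastic bounces at $x_i=0$. Throughout, $V$ is continuous and vanishes for $r\ge a$, where $0<a<L$. Its restriction to $(0,a]$ is real analytic with $V'<0$. The energy satisfies $0<E<V(0^+)$, so the closest approach $r_m$, defined by $V(r_m)=E$, is positive. We write
\begin{gather*}
\ell=L-a,\quad v_i=p_i/m_i,\quad u=v_1+v_2,\\
P=p_1-p_2,\quad M=m_1+m_2,\quad \mu=m_1m_2/M .
\end{gather*}
Thus $u$ is the speed of approach and $P$ the total momentum. For $s\ge\ell$ the force is $F(s)=-V'(L-s)$, and $g=F(\ell)>0$ is its jump at the cutoff.

A stay in the triangle $s<\ell$ is called a \emph{flight}, and a stay in $s>\ell$ a \emph{collision}. A collision begins with an \emph{entry} and ends with an \emph{exit}, both on the hypotenuse $s=\ell$. It is a \emph{corner collision} if it contains a bounce, and \emph{plain} otherwise.

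As in Ref.~\cite{MU}, the center of mass separates between bounces. A plain collision preserves $P$ and reverses $u$. It lasts a time
\begin{equation}
\tau(u)=2\int_0^{\mu u}\frac{dp}{F},
\label{tau}
\end{equation}
where $F$ is evaluated at $V=(\mu^2u^2-p^2)/2\mu$, and it shifts $x_1$ by
\begin{equation}
\Delta=P\,\tau(u)/M .
\end{equation}
Between bounces $x_1$ and $x_2$ are concave functions of time. Hence an entry starts a corner collision exactly when
\begin{equation}
x_1+\Delta\notin[0,\ell].
\label{hole}
\end{equation}

Bounces, entries and exits are the \emph{events} of an orbit. The map from one event to the next preserves the canonical area, which on the hypotenuse is $dx_1\,dP$. The time between events is bounded, because the speed is constant in a flight and the force is bounded below in a collision. The map is therefore subanalytic \cite{BM}. It is analytic off finitely many arcs, whose $t$-neighborhood has area $O(t)$. By the \L ojasiewicz inequality, the first two derivatives of the map and of its inverse are bounded by a negative power of the distance to such arcs.

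These are the hypotheses of the theory of Katok and Strelcyn \cite{KS}, which gives three facts.
(i) The largest Lyapunov exponent $\sigma\ge0$ exists almost everywhere for the Liouville measure on $H=E$.
(ii) The Kolmogorov--Sinai entropy $h$ of the flow is the mean of $\sigma$.
(iii) Up to a null set, $\{\sigma>0\}$ is an at most countable union of ergodic components of positive measure.
We discard the null set of orbits that have a tangential event, two simultaneous events, or infinitely many events in a finite time.

\emph{The tangent map.}~Variations with $\delta H=0$, taken modulo the direction of the flow, form a plane. During a collision we use on it the coordinates
\begin{equation}
\xi=\delta p_1-\delta p_2,\qquad y=\delta x_1+\frac{v_1\delta p_1}{F}.
\end{equation}
Both vanish on the flow vector, and together only on its multiples. The condition $\delta H=0$ reads $y=-\delta x_2-v_2\delta p_2/F$.

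Between bounces $\delta\dot p_i=-F'\delta s$. Energy conservation gives $F\delta s+u\,\delta p_1=v_2\xi$, and so
\begin{equation}
\dot\xi=0,\qquad \dot y=-Gv_1v_2\,\xi,\qquad G=F'/F^2 .
\label{flow}
\end{equation}
At a bounce of particle $i$ with speed $w$, choose the representative with $\delta x_i=0$. Then $v_i$ and $\delta p_i$ change sign, and for either particle
\begin{equation}
\xi\to\xi+(2F/w)\,y,\qquad y\to y .
\label{kick}
\end{equation}

During a flight, $\delta H=0$ means $(\delta p_1,\delta p_2)=k\,(v_2,-v_1)$ for some $k$. Put
\begin{equation}
b=v_2\delta x_1-v_1\delta x_2,\qquad z=b+k\,uv_1v_2/g .
\label{z}
\end{equation}
Free motion gives $\dot k=0$ and $\dot b=2Ek/m_1m_2$. A bounce of particle $i$ reverses both $k$ and $b$, and increases $uv_1v_2$ by $2wv_j^2$, where $j$ is the other particle. Let
\[
S_-(t)=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad
S_+(t)=\begin{pmatrix}1&t\\0&1\end{pmatrix}.
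\]
A flight of duration $T$ then acts on $(k,z)$ as $\pm S_-(\Theta)$, with
\begin{equation}
\Theta=\frac{2ET}{m_1m_2}+\frac2g\sum_{\rm bounces}w\,v_j^2>0 .
\label{flight}
\end{equation}

At an entry or exit, choose the representative with $\delta s=0$, which is common to both sides of the hypotenuse. Then $b=u\,\delta x_1$, and
\begin{equation}
\xi=uk,\qquad y=z/u .
\label{match}
\end{equation}
In particular, a plain collision acts on $(k,z)$ as
\begin{equation}
-S_-\Big(-u^2\!\int Gv_1v_2\,dt\Big),
\label{plain}
\end{equation}
where $u$ is taken at the entry. Overall signs play no role and will be dropped.

\emph{The corners.}~Along an orbit without corner collisions the tangent map is a pure shear $S_-(\Theta_n)$, where $n$ counts the collisions. Such an orbit has $\sigma=0$, so we must show that these orbits are exceptional.

\textbf{Lemma.} \emph{Let $\mathcal N$ be the set of orbits that have no corner collision, in the past or in the future. If $\liminf\Theta_n/n>0$ almost everywhere on $\mathcal N$, then $\mathcal N$ has measure zero.}

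The statement is analogous to the fact that typical orbits in a polygon approach the vertices \cite{BKM,GKT}. Here the shift $\Delta$ must be taken into account, and the window (\ref{hole}) closes for some directions. In the proof, constants may depend on all parameters.

First we show that every orbit of $\mathcal N$ lies in some $\mathcal N_\theta$, the set of orbits of $\mathcal N$ with $u\ge\theta>0$ at all entries. If $m_1=m_2$, bounces and plain collisions preserve the unordered pair $\{|v_1|,|v_2|\}$. Then $u$ takes at most two values at the entries, and the claim follows.

Otherwise let $m_1<m_2$, say, and suppose that $\mathcal N$ contains collisions with $u\to0$. Reversing time if necessary, the exit velocities are $(-w_0,w_0)+o(1)$ with $w_0=\sqrt{2E/M}$. The orbit then runs along the hypotenuse, and particle 1 bounces at $s=\ell-o(1)$. The next entry has $x_1=o(1)$ and velocities $(w_0,w_0)+o(1)$. There $P\to(m_1-m_2)w_0<0$ and $u\to2w_0$, so $x_1+\Delta<0$. This contradicts (\ref{hole}).

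Second, we show that if two exit states of $\mathcal N_\theta$ are close enough, the same particles bounce in their next flights. Unfold the walls, so that a flight is a chord of the diamond $|x_1|+|x_2|\le\ell$. The side on which the chord ends determines which particles bounce. If the claim fails, two sequences of chords with a common limiting initial state end on two different sides.

Since $u\ge\theta$, the limiting line crosses both sides transversally and outward. By convexity it does so at one point, which must be a vertex, say one with $x_1=0$. After folding back, the two sequences have opposite limiting values of $v_1$. One of them therefore has $x_1\to0$, $\lim v_1\le0$ and $u\ge\theta$. Then $\lim P<0$ and again $x_1+\Delta<0$, a contradiction.

Third, we follow a fan of orbits. In the coordinates $(\sqrt{m_1}x_1,\sqrt{m_2}x_2)$ the velocity in flight has a fixed modulus and a direction $\alpha$. Bounces and plain collisions act on $\alpha$ by reflections. Take two orbits of $\mathcal N$ that exit from the same point in directions $\alpha$ and $\alpha'$. Suppose that they have the same \emph{itinerary} for $n$ flights, meaning that the same particles bounce in each. On unfolding all reflections, each orbit becomes a chain of parallel segments joined by shifts along copies of the hypotenuse.

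Let $D_n$ be the signed distance of the second orbit, at its $n$th subsequent exit, from the current line of the first. A flight of length $l$ of the second orbit adds $l\sin(\alpha'-\alpha)$ to this distance. A collision adds the normal component of the difference of the two shifts, which are smooth functions of the direction alone. Expanding at $\alpha'$ gives
\begin{equation}
D_n=(\alpha'-\alpha)\big[\Gamma_n(\alpha')+O(n|\alpha'-\alpha|)\big].
\label{fan}
\end{equation}
Here $\Gamma_n=O(n)$ is the linearized spread along the second orbit. It is a fixed positive multiple of $b/k$ for the variation that starts with $b=0$. By (\ref{z}), $b/k=\Theta_n+O(1)$.

Now suppose that $\mathcal N$ has positive measure. By the hypothesis and Fubini's theorem, there are constants $\theta,c,n_1>0$, an exit point, and a set $I$ of directions of positive measure whose orbits lie in $\mathcal N_\theta$ and have $\Gamma_n\ge cn$ for $n\ge n_1$. Let $\alpha\in I$ be a density point and fix $\rho>0$. For large $n$ we can pass within $I$, in steps of size $o(1/n)$, from $\alpha$ to some $\alpha'\in[\alpha+\rho/2n,\alpha+\rho/n]$.

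For the two ends of one step, (\ref{fan}) gives $D_j=o(1)$ for $j\le n$ as long as their itineraries agree. Since $u\ge\theta$, their exit states are then $o(1)$ apart, and by the second claim the itineraries agree for one more flight. Hence $\alpha$ and $\alpha'$ have the same itinerary for $n$ flights, and (\ref{fan}) gives $D_n\ge c\rho/2-o(1)$. But $|D_n|$ is at most the diameter of the triangle, and $\rho$ is arbitrary. The Lemma is proved.

\emph{The linear potential.}~In one dimension the Coulomb potential is linear. If it acts across the whole box, the Hamiltonian separates and the motion is integrable. Any cutoff inside the box has the opposite effect.

\textbf{Theorem 1.} \emph{Let $V(r)=g\max(a-r,0)$ with $g>0$ and $0<a<L$. For all masses and all $0<E<ga$, one has $\sigma>0$ almost everywhere. Hence $h>0$, and up to a null set the energy surface consists of at most countably many ergodic components of positive measure.}

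Here $G=0$. By (\ref{flow}), (\ref{kick}), (\ref{flight}) and (\ref{match}), the tangent map is, up to sign, a product of positive diagonal matrices and shears $S_\pm$ with positive arguments. It therefore preserves the cone $Q\ge0$, where
\begin{equation}
Q=\xi y=kz=\sum_i\Big(\delta x_i\,\delta p_i+\frac{v_i\,\delta p_i^2}{g}\Big).
\end{equation}
This is the form that Wojtkowski introduced for falling balls \cite{W90}. The new point is that it also increases where the force is switched off.

Once an orbit has had both a flight and a bounce inside a collision, the product has four positive entries, and the cone is mapped strictly into itself. Almost every orbit has a flight. Indeed, in an endless collision the particles bounce independently, each with its own conserved energy $p_i^2/2m_i+gx_i$. The ratio of their periods is irrational almost everywhere, and then $s$ comes arbitrarily close to $0$, which is absurd.

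Almost every orbit also has a corner collision. This follows from the Lemma, because on $\mathcal N$ the shear $\Theta_n$ is a Birkhoff sum of the positive function (\ref{flight}). By recurrence, both kinds of event occur in the future of almost every point.

We now use Wojtkowski's criterion \cite{W85}. It states that a log-integrable, area-preserving cocycle over a map preserving a finite measure has a positive exponent almost everywhere, provided it preserves a measurable cone field, eventually strictly at almost every point. This proves Theorem 1.

\emph{The Yukawa potential.}~When the force is not constant, (\ref{flow}) can decrease $Q$. We control the loss with two dimensionless numbers,
\begin{equation}
\delta=\frac{E}{g\ell},\qquad
\epsilon=\max_{r_m\le r\le a}\Big(\frac{E|V''|}{|V'|^2}+\frac{E^2|V'''|}{|V'|^3}\Big).
\end{equation}
The first compares the depth of a collision with the size of the box. The second measures the variation of the force over this depth.

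\textbf{Theorem 2.} \emph{For every mass ratio there is $c_*>0$ such that the conclusions of Theorem 1 hold whenever $\delta\le c_*$ and $\epsilon\le c_*$. In particular, let $Y(r)=e^{-\lambda r}/r$ and}
\begin{equation}
V(r)=\max\{Y(r)-Y(a),0\},
\label{yuk}
\end{equation}
\emph{with any $\lambda\ge0$ and $a\le L/2$. The conclusions hold for $0<E\le c_1Y(a)$, where $c_1>0$ depends only on the mass ratio.}

The second statement follows from the first. Differentiation gives $YY''\le2Y'^2$, $Y^2|Y'''|\le6|Y'|^3$ and $g\ge Y(a)/a$. Thus $\delta$ and $\epsilon$ are $O(E/Y(a))$, uniformly in $\lambda$.

To prove the first statement, choose units with $E=g=M=1$, so that $\ell=1/\delta$ is large. From now on $c$, $C$ and all implied constants depend only on the mass ratio. Velocities are bounded by $C$. Since $|d\ln F/dV|=|G|\le\epsilon$, we have $1/2\le F\le2$ and $|G|+|G'|\le C\epsilon$.

We begin with two time estimates. Suppose that $s\ge\ell$ at some instant of a time interval of length $c\ell$. One particle is then at least $\ell/2$ from its wall, and cannot bounce in this interval if $c$ is small. Its momentum is bounded, and decreases at rate at least $1/2$ during collisions. So the interval contains a total collision time of at most $C$.

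It follows that each collision lasts at most $C$, and that an interval of length $T$ contains a collision time of at most $C(1+T/\ell)$. Also, only one particle bounces in a given corner collision, because the other stays within $C$ of $x_j=\ell$.

Next, the time $T$ between successive corner collisions is at least $c\ell$. Suppose that particle 1 bounces in the first of them. Then $x_2>\ell$ at the bounce and $\ell-C\le x_2<\ell$ at the exit, so $v_2<0$ at the exit by concavity. Particle 2 keeps moving toward its wall until it reaches it. In the meantime $0<x_2<\ell$, which excludes a bounce inside a collision.

We now compute the matrix of a corner collision, in which particle 1 bounces with speeds $w_1,\dots,w_n$. The number $n$ is unbounded and the $w_j$ can be arbitrarily small, so the estimates must be uniform in both. The quantity $\eta=m_1v_1^2/2+Fx_1$ is continuous at the bounces, and $|\dot\eta|=|F'u|x_1\le C\eta$. It therefore stays comparable to its value $\eta_0$ at the entry. Hence $w_j^2\asymp\eta_0$ and $x_1\le C\eta_0$. Momentum balance gives $\sum w_j\le C$. The sum $K=\sum_j2F/w_j$ of the kicks (\ref{kick}) thus obeys
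\begin{equation}
c\le K\le C/\eta_0 .
\label{K}
\end{equation}

The rapidly oscillating factor $v_1$ in (\ref{flow}) is removed by the substitution
\begin{equation}
\tilde y=y+\gamma x_1\xi,\qquad\gamma=Gv_2 .
\end{equation}
At a bounce $\tilde y=y$, so (\ref{kick}) keeps its form. Between bounces $\dot{\tilde y}=\dot\gamma x_1\xi$ with $|\dot\gamma|\le C\epsilon$. Consequently $J=\int|\dot\gamma|x_1\,dt\le C\epsilon\eta_0$, and
\begin{equation}
KJ\le C\epsilon .
\end{equation}
Over the collision, $\xi$ varies by at most $K\sup|\tilde y|$, and $\tilde y$ by at most $J\sup|\xi|$. For small $\epsilon$, the solution starting at $(1,0)$ therefore has $\xi=1+O(\epsilon)$ throughout, and the one starting at $(0,1)$ has $\tilde y=1+O(\epsilon)$.

The transfer matrix $A$ of $(\xi,\tilde y)$ thus has diagonal entries $1+O(\epsilon)$ and upper right entry $B=K(1+O(\epsilon))$. Its determinant is one, so
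\begin{equation}
A=S_-\Big(\frac{A_{22}-1}{B}\Big)\,S_+(B)\,S_-\Big(\frac{A_{11}-1}{B}\Big).
\end{equation}
The outer factors are $S_-(O(\epsilon))$. So is the change from $y$ to $\tilde y$ at either end, because $x_1\le C$. Let $u$ and $-u'$ be the values of $\dot s$ at the entry and the exit. By (\ref{match}), the corner collision acts on $(k,z)$ as $S_-(O(\epsilon))\,R\,S_-(O(\epsilon))$, with
\begin{equation}
R=\begin{pmatrix}u/u'&B/(uu')\\0&u'/u\end{pmatrix}.
\end{equation}
Bounces of particle 2 give the same result by symmetry.

Between two successive factors $R$ the tangent map is a single shear $S_-(\Theta)$. By (\ref{flight}) and the time estimates, the flights contribute at least $cT-C(1+T/\ell)$ to $\Theta$. They contribute at most $CT$, since momentum balance bounds the sum of the bounce speeds by $C(1+T/\ell)$. By (\ref{plain}), the plain collisions and the two outer factors contribute $O(\epsilon)(1+T/\ell)$. As $T\ge c\ell$, for large $\ell$ we obtain
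\begin{equation}
cT\le\Theta\le CT .
\label{Theta}
\end{equation}
The same estimate holds on every long stretch of an orbit of $\mathcal N$. The time up to the $n$th collision is a Birkhoff sum of a positive function, so the Lemma applies. Almost every orbit therefore has corner collisions, with positive frequency.

Each cycle $RS_-(\Theta)$ preserves the quadrant $k,z\ge0$. After a factor $R$ one has $z/k\le u'^2/B\le C$. Just before the next one, therefore, $\Theta\le z/k\le\Theta+C$. Each cycle then multiplies $k$ by a factor
\begin{equation}
\kappa=\frac{u}{u'}+\frac{B}{uu'}\,\frac zk\;\asymp\;\frac{BT}{uu'}\;\ge\;c\ell .
\label{kappa}
\end{equation}
For large $\ell$ this gives $\kappa\ge2$. The exponent can be evaluated along returns to a set on which our changes of coordinates and their inverses are bounded. Hence $\sigma$ is the sum of $\ln\kappa$ per unit time, and it is positive almost everywhere. Theorem 2 is proved.

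\emph{The entropy.}~In the regime of Theorem 2, the mean frequency $\nu$ of corner collisions can be found exactly. We return to physical units for this computation. By (\ref{hole}), the entries that start such collisions have area
\[
\int|\Delta|\,dP=4\int_{r_m}^a\sqrt{2\mu(E-V)}\,dr .
\]
The Liouville volume of the energy surface is $\pi\sqrt{m_1m_2}\,(L-r_m)^2$. The ratio of the two is
\begin{equation}
\nu=\frac{4\sqrt2}{\pi\sqrt M\,(L-r_m)^2}\int_{r_m}^a\sqrt{E-V(r)}\,dr .
\label{nu}
\end{equation}

\textbf{Theorem 3.} \emph{Under the hypotheses of Theorem 2,}
\begin{equation}
\ln\frac1\delta-C\le\frac h\nu\le2\ln\frac1\delta+C,
\label{bounds}
\end{equation}
\emph{where $C$ depends only on the mass ratio. For equal masses,}
\begin{equation}
h=\nu\Big[2\ln\frac1\delta+O(1)\Big].
\label{sharp}
\end{equation}

The argument follows the one used for the Lorentz gas with small scatterers \cite{Chernov}. We use again the units $E=g=M=1$, in which $\nu\asymp\ell^{-2}$. Let $\langle\cdot\rangle$ denote the average over corner collisions with respect to area. By (\ref{kappa}) and the ergodic theorem,
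\[
h/\nu=\langle\ln T\rangle+\big\langle\ln(B/uu')\big\rangle+O(1).
\]
The entries and exits of corner collisions lie within distance $C$ of an acute vertex of the triangle. Their normalized measure has bounded density in $(x_1,\alpha)$. By (\ref{K}), $c\le B\le C/v_i^2$, where $v_i$ is the entry velocity of the bouncing particle. Since $u$, $u'$ and $v_i$ have only simple zeros as functions of the entry or exit direction, the second average is $O(1)$.

For the first average, $T\ge c\ell$ gives the lower bound in (\ref{bounds}). Kac's formula gives $\langle T\rangle\le1/\nu$, and Jensen's inequality then gives the upper bound.

For equal masses it remains to show that
\begin{equation}
{\rm Prob}(T\le t)\le Ct/\ell^2,
\label{short}
\end{equation}
since this implies $\langle\ln T\rangle\ge2\ln\ell-C$. The reflected copies of the triangle now tile the plane. Their acute vertices form a lattice of spacing $\asymp\ell$, and their hypotenuses fill two families of parallel lines. Between corner collisions the unfolded orbit has a constant velocity $v(\alpha)$. At each line of family $i$ it is shifted along that line by a vector $f_i(\alpha)$. By (\ref{tau}), the $f_i$ are uniformly bounded and Lipschitz.

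Fix the exit point and put the origin at the nearby vertex. Suppose that the next corner collision occurs near the vertex $\Lambda$. The number of lines of family $i$ that were crossed is $n_i+O(1)$, where $n_i=O(1+|\Lambda|/\ell)$ depends only on $\Lambda$. With $t'\asymp T$ the time spent in flight,
\[
\Lambda=t'v(\alpha)+n_1f_1(\alpha)+n_2f_2(\alpha)+O(1).
\]
Thus $|\Lambda|\asymp T\ge c\ell$. Taking the cross product with $v$,
\[
v\wedge\Lambda-n_1\,v\wedge f_1-n_2\,v\wedge f_2=O(1).
\]
The last two terms on the left have size and Lipschitz constant $O(|\Lambda|/\ell)$. So $v$ is within an angle $O(1/\ell)$ of $\pm\Lambda$. There the left side is monotone in $\alpha$, with slope at least $c|\Lambda|$ in absolute value. The admissible directions therefore have measure $O(1/|\Lambda|)$. Summing over the lattice points with $0<|\Lambda|\le Ct$ gives (\ref{short}), and Theorem 3 follows.

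As an example, take the units of Ref.~\cite{MU}, $m_1=m_2=L=1$, and cut off the Yukawa potential (\ref{yuk}) at its screening length $a=1/\lambda$. Then $g=2\lambda^2/e$. For any fixed $E>0$ and all large $\lambda$, almost every orbit is hyperbolic. Equations (\ref{nu}) and (\ref{sharp}) give
\begin{equation}
h\sim\frac{16e}{3\pi}\,E^{3/2}\,\frac{\ln\lambda}{\lambda^2},\qquad\lambda\to\infty .
\end{equation}
In this model the approach to bouncing balls takes place through a vanishing entropy, while the chaotic set keeps full measure.

We have shown that two particles with a sharply screened repulsion are chaotic almost everywhere in a one-dimensional billiard, and we have obtained the rate of this chaos for steep potentials. Two questions are left open. We have not proved that there is a single ergodic component. Moreover, the jump of the force at the cutoff is essential to our proofs, so they do not decide whether the chaotic sea of the untruncated Yukawa potential has positive measure.

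\end{document}
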